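\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dn}{\partial_{\boldsymbol{\nu}}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\title[Sharp interface limit of a transmission problem]{On the sharp interface limit of a transmission problem of Cahn--Hilliard type with nonsmooth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cahn--Hilliard equation with the dynamic boundary condition of Liu and Wu couples phase separation in a domain with phase separation on its boundary. We identify its limit as the interface thickness tends to zero, globally in time, in two and three dimensions. The potentials may be of quartic, logarithmic or double obstacle type. The limit is a weak solution of two Mullins--Sekerka problems, coupled by a force that is concentrated on the contact line. The energy is equipartitioned up to the boundary and converges to a superposition of integral varifolds. No convexity of the domain, no hypothesis on the discrepancy and no convergence of the energy to the perimeter is assumed. The proof rests on a uniform bound for the normal derivative, which allows the bulk and boundary equations to be treated separately.
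\vskip3mm
\noindent{\sc Key words:} Cahn--Hilliard system, dynamic boundary condition, sharp interface limit, Mullins--Sekerka problem, contact line, nonsmooth potentials.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded domain whose boundary $\Gamma$ is smooth and connected. Fix $T>0$ and put $Q:=(0,T)\times\Omega$, $\Sigma:=(0,T)\times\Gamma$. We are interested in the behavior, as $\eps\to0$, of the solutions to
\begin{align}
&\partial_t\phi-\Delta\mu=0,\qquad \mu=-\eps\Delta\phi+\eps^{-1}W'(\phi)&&\text{in }Q,\label{p1}\\
&\dn\mu=0,\qquad \phi_{|_\Gamma}=\psi&&\text{on }\Sigma,\label{p2}\\
&\partial_t\psi-\Delta_\Gamma w=0,\qquad w=\eps\dn\phi-\eps\Delta_\Gamma\psi+\eps^{-1}W_\Gamma'(\psi)&&\text{on }\Sigma.\label{p3}
\end{align}
Here $\bnu$ is the outer unit normal and $\Delta_\Gamma$ is the Laplace--Beltrami operator. The double-well potentials $W$ and $W_\Gamma$ vanish at $\pm1$. The examples to keep in mind are
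\begin{align}
&W_{reg}(r)=\tfrac14(r^2-1)^2,\label{reg}\\
&W_{log}(r)=(1+br)\ln(1+br)+(1-br)\ln(1-br)-\kappa_0b^2r^2+\text{const},\label{log}\\
&W_{2obs}(r)=\tfrac12(1-r^2)\ \text{ if }|r|\le1,\qquad W_{2obs}(r)=+\infty\ \text{ otherwise}.\label{obs}
\end{align}
In \eqref{log}, $\kappa_0>1$, and $b\in(0,1)$ is chosen so that the minima lie at $\pm1$. For \eqref{obs}, the equations containing $W'$ are read as inclusions.

This model was introduced by Liu and Wu \cite{LW}. It conserves the means of $\phi$ and of $\psi$ separately, and it dissipates the energy
\begin{gather*}
E_\eps(\phi,\psi):=\int_\Omega e\,dx+\int_\Gamma e_\Gamma\,d\Gamma,\\
e:=\frac\eps2|\nabla\phi|^2+\frac{W(\phi)}\eps,\qquad e_\Gamma:=\frac\eps2|\nabla_\Gamma\psi|^2+\frac{W_\Gamma(\psi)}\eps .
\end{gather*}
It is meant to describe an interface together with its contact line on the wall, so one would like to know which law of motion it produces for small $\eps$.

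The purpose of this paper is to answer this question. In the smooth case, the limit consists of a hypersurface $S(t)\subset\Omega$ whose boundary $\gamma(t)$ lies on $\Gamma$. The function $\mu$ is harmonic off $S$ with $\dn\mu=0$, the function $w$ is harmonic on $\Gamma\setminus\gamma$, and
\begin{equation}\label{MS}
\begin{aligned}
&2\mathsf v=[\partial_n\mu],&&2\mu=\sigma\kappa&&\text{on }S,\\
&2\mathsf v_\Gamma=[\partial_{n_\Gamma}w],&&2w=\sigma_\Gamma\kappa_\Gamma+\sigma\cos\vartheta&&\text{on }\gamma .
\end{aligned}
\end{equation}
The normals $n,n_\Gamma$ point out of the phase $+1$, the brackets are outer minus inner values, and $\mathsf v,\mathsf v_\Gamma$ are the normal velocities. Moreover, $\kappa=\dv_Sn$, $\kappa_\Gamma$ is the geodesic curvature (zero if $d=2$), $\vartheta$ is the contact angle in the phase $+1$, and
\[
\sigma:=\int_{-1}^1\sqrt{2W(r)}\,dr,\qquad\sigma_\Gamma:=\int_{-1}^1\sqrt{2W_\Gamma(r)}\,dr .
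\]
Thus the contact angle is not prescribed: it drives the diffusion along the wall. We prove convergence to a weak form of \eqref{MS} that also allows for topological changes and for wetting layers.

Let us recall the related literature. For fixed $\eps$, well-posedness is due to \cite{LW,GK} for smooth potentials and to Colli, Fukao and Wu \cite{CFW} for nonsmooth ones. Variants of the model, their long-time behavior and limits in other parameters are studied in \cite{GMS,KLLM,KPSY,CFL}; see also the survey \cite{Wu}. We do not know of a rigorous result on the limit $\eps\to0$ for a dynamic boundary condition of Cahn--Hilliard type.

For the Neumann condition $\dn\phi=0$ and smooth potentials, this limit was found formally by Pego \cite{Pego}. It was justified in \cite{ABC} as long as the limit flow is smooth, and globally in time by Chen \cite{Chen}, whose work is the closest to ours. Integrality of limit interfaces in the interior of a domain is proved in \cite{HT,RSch,RT}, and weak solutions of the Mullins--Sekerka flow with a fixed contact angle are constructed in \cite{HS}. Static wall and line energies are treated in \cite{Mod87,ABS}. For the Allen--Cahn equation with contact angle or dynamic boundary conditions, the varifold limits of \cite{KT,GOT} are obtained under hypotheses on the discrepancy up to the boundary. In our setting the vanishing of the discrepancy is a conclusion.

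Our starting point is the idea on which \cite{CFW} is built. The normal derivative is a lower order term in \eqref{p3}. Once it is controlled, the two mean values and the two nonlinearities can be estimated separately, at each fixed time. In \cite{CFW} it is controlled through a compactness inequality, whose constants degenerate as $\eps\to0$. We use a Rellich identity instead, in the spirit of the boundary estimate of \cite{MT}. Together with the compatibility condition of \cite{CFW}, it shows that $\eps\dn\phi$ is of order $\eps^{1/2}$ in $L^2(\Gamma)$. The transmission problem then splits into two perturbed Allen--Cahn equations. The results just quoted do not apply to these, because of the boundary layer, the curved surface and the nonsmooth potentials, so we prove what is needed.

The convergence holds along subsequences. As in \cite{Chen}, we do not exclude hidden interfaces of higher multiplicity, and we do not claim uniqueness for the limit problem.

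Section~2 contains the definition of the limit and the two main theorems. Section~3 is devoted to estimates that are uniform in $\eps$. In Section~4 we describe the limit measures at a fixed time, and in Section~5 we complete the proofs. The paper is organized as follows.
\begin{itemize}
\item[1.] Introduction
\item[2.] Main results
\item[3.] Uniform estimates
\begin{itemize}
\item[3.1.] Chemical potentials and normal derivative
\item[3.2.] Estimates for the separated equations
\item[3.3.] The discrepancy
\end{itemize}
\item[4.] Structure of the limit measures
\item[5.] Limiting procedure
\end{itemize}

\section{Main results}

We write $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, $H_\Gamma:=L^2(\Gamma)$ and $V_\Gamma:=H^1(\Gamma)$, with norms $|\cdot|_H$ and so on. The mean values over $\Omega$ and $\Gamma$ are $m_\Omega$ and $m_\Gamma$. A vector field $\zeta\in C^1(\overline\Omega;\R^d)$ is called \emph{tangential} if $\zeta\cdot\bnu=0$ on $\Gamma$. Our assumptions are the following.
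\begin{enumerate}
\item[(A1)] $W=\widehat\beta+\widehat\pi$ and $W_\Gamma=\widehat\beta_\Gamma+\widehat\pi_\Gamma$ are nonnegative and vanish exactly at $\pm1$. The functions $\widehat\beta,\widehat\beta_\Gamma:\R\to[0,\infty]$ are convex, lower semicontinuous and zero at the origin, with subdifferentials $\beta,\beta_\Gamma$. The functions $\widehat\pi,\widehat\pi_\Gamma$ have Lipschitz derivatives $\pi,\pi_\Gamma$. We put $\partial W:=\beta+\pi$ and $\partial W_\Gamma:=\beta_\Gamma+\pi_\Gamma$.
\item[(A2)] Each potential is of one of two types, stated here for $W$, with fixed $\eta_0,c_1>0$.
\begin{itemize}
\item[(I)] $W$ is $C^2$ on $[-1-\eta_0,1+\eta_0]$, $W''(\pm1)>0$, and $q\,\mathrm{sign}(r)\ge c_1(|r|-1)$ whenever $|r|\ge1$ and $q\in\partial W(r)$.
\item[(II)] $W=+\infty$ outside $[-1,1]$, $W$ is $C^2$ on $[-1,1]$, and $W'(\pm1)\ne0$.
\end{itemize}
\item[(A3)] $D(\beta_\Gamma)\subseteq D(\beta)$, and the minimal sections satisfy $|\beta^\circ|\le\varrho|\beta_\Gamma^\circ|+c_0$ on $D(\beta_\Gamma)$ for some $\varrho,c_0>0$.
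\item[(A4)] The initial data $\phi_{0,\eps}\in V$ have traces $\psi_{0,\eps}\in V_\Gamma$. For some $M_0$ and $m_*<1$ independent of $\eps\in(0,1]$,
\[
E_\eps(\phi_{0,\eps},\psi_{0,\eps})\le M_0,\qquad|m_\Omega(\phi_{0,\eps})|\le m_*,\qquad|m_\Gamma(\psi_{0,\eps})|\le m_* .
\]
\end{enumerate}
The potentials \eqref{reg} and \eqref{log} are of type (I), and \eqref{obs} is of type (II). Condition (A3) is the compatibility condition of \cite{CFW}. We shall use that
\begin{equation}\label{pot}
\min\{W(r),W_\Gamma(r)\}\ge c(|r|-1)^2,\qquad W(r)\le CW_\Gamma(r)\qquad\text{for all }r\in\R .
\end{equation}
The first inequality is immediate from (A1) and (A2). Near $\pm1$ the second one follows from (A2), since (A3) excludes that $W$ is of type (II) and $W_\Gamma$ of type (I). Away from $\pm1$, integration of (A3) gives $W\le C(W_\Gamma+1+r^2)\le CW_\Gamma$.

By \cite[Theorems~2.1 and 2.2]{CFW} and a rescaling of time, problem \eqref{p1}--\eqref{p3} has a weak solution for each $\eps$, with uniquely determined $(\phi_\eps,\psi_\eps)$. It satisfies
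\begin{gather*}
\phi_\eps\in H^1(0,T;V^*)\cap L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega)),\\
\mu_\eps\in L^2(0,T;V),\qquad q_\eps\in L^2(0,T;H),
\end{gather*}
and $\psi_\eps,w_\eps,q_{\Gamma,\eps}$ belong to the corresponding spaces on $\Gamma$. Omitting the index $\eps$, we have a.e.\ in $(0,T)$
\begin{align}
&\langle\partial_t\phi,z\rangle+\int_\Omega\nabla\mu\cdot\nabla z\,dx=0,\quad\langle\partial_t\psi,z_\Gamma\rangle+\int_\Gamma\nabla_\Gamma w\cdot\nabla_\Gamma z_\Gamma\,d\Gamma=0\label{w1}
\end{align}
for all $z\in V$ and $z_\Gamma\in V_\Gamma$, as well as
\begin{align}
&\mu=-\eps\Delta\phi+\eps^{-1}q,\quad q\in\partial W(\phi)&&\text{a.e.\ in }\Omega,\label{w2}\\
&w=\eps\dn\phi-\eps\Delta_\Gamma\psi+\eps^{-1}q_\Gamma,\quad q_\Gamma\in\partial W_\Gamma(\psi),\quad\phi_{|_\Gamma}=\psi&&\text{a.e.\ on }\Gamma.\label{w3}
\end{align}
The chain rule \cite[Lemma~4.1]{RSc}, applied in $H\times H_\Gamma$ to the convex part of $E_\eps$, yields
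\begin{equation}\label{en}
E_\eps(t)+\int_s^t\bigl(|\nabla\mu_\eps|_H^2+|\nabla_\Gamma w_\eps|_{H_\Gamma}^2\bigr)=E_\eps(s)\qquad\text{for }0\le s\le t\le T,
\end{equation}
where $E_\eps(t):=E_\eps(\phi_\eps(t),\psi_\eps(t))$. With $\Pi_\Gamma:=I-\bnu\otimes\bnu$, we associate with a solution the measures
\begin{align*}
\lambda_\eps&:=e\,dx,&\TT_\eps&:=(eI-\eps\nabla\phi\otimes\nabla\phi)\,dx,\\
\lambda_{\Gamma,\eps}&:=e_\Gamma\,d\Gamma,&\TT_{\Gamma,\eps}&:=(e_\Gamma\Pi_\Gamma-\eps\nabla_\Gamma\psi\otimes\nabla_\Gamma\psi)\,d\Gamma .
\end{align*}

We now describe the limit. For $\phi\in BV(\Omega;\{\pm1\})$ and $\psi\in BV(\Gamma;\{\pm1\})$, with jump sets $J_\phi$ and $J_\psi$, let
\begin{gather*}
S(\phi,\psi):=J_\phi\cup\{x\in\Gamma:\phi_{|_\Gamma}(x)\ne\psi(x)\},\\
E_0(\phi,\psi):=\sigma\HH^{d-1}(S(\phi,\psi))+\sigma_\Gamma\HH^{d-2}(J_\psi).
\end{gather*}
The part of $S(\phi,\psi)$ lying on $\Gamma$ is a wetting layer. We write $\Pi_S$ for the orthogonal projection onto the approximate tangent space of a rectifiable set $S$.

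\head{Definition 2.1}{\it An \emph{interface state} of $(\phi,\psi)$ is a sextuplet $(\mu,w,\lambda,\lambda_\Gamma,\TT,\TT_\Gamma)$, with $\mu\in V$ and $w\in V_\Gamma$, that has the following two properties.
\begin{enumerate}
\item[(i)] There are rectifiable sets $S\subset\overline\Omega$ and $\gamma\subset\Gamma$, containing $S(\phi,\psi)$ and $J_\psi$ up to null sets, and integrable functions $\theta,\theta_\Gamma$ with values in $\{1,2,\dots\}$, such that
\[
\lambda=\sigma\theta\,\HH^{d-1}\llcorner S,\quad\lambda_\Gamma=\sigma_\Gamma\theta_\Gamma\HH^{d-2}\llcorner\gamma,\quad\TT=\Pi_S\lambda,\quad\TT_\Gamma=\Pi_\gamma\lambda_\Gamma .
\]
\item[(ii)] There is $\mathbf f\in L^2(\lambda_\Gamma;\R^d)$ such that, for all tangential $\zeta$,
\begin{align}
\int\nabla\zeta:d\TT&=\int_\Omega\phi\dv(\mu\zeta)\,dx+\int\mathbf f\cdot\zeta\,d\lambda_\Gamma,\label{gt1}\\
\int\nabla\zeta:d\TT_\Gamma&=\int_\Gamma\psi\dv_\Gamma(w\zeta)\,d\Gamma-\int\mathbf f\cdot\zeta\,d\lambda_\Gamma.\label{gt2}
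\end{align}
\end{enumerate}
The \emph{mass} of the state is $\lambda(\overline\Omega)+\lambda_\Gamma(\Gamma)$.}
\medskip

The left-hand sides of \eqref{gt1} and \eqref{gt2} are the first variations of two integral varifolds. The force $\mathbf f$ is what remains of the normal derivative in \eqref{p3}, and it acts on $\gamma$ only. Suppose that $S=J_\phi$ is smooth, with boundary $\gamma=J_\psi$, and that $\theta=\theta_\Gamma=1$. Then \eqref{gt1} says that $2\mu=\sigma\kappa$ and $\sigma_\Gamma\mathbf f\cdot n_\Gamma=\sigma\cos\vartheta$, and \eqref{gt2} becomes the last equation in \eqref{MS}. The laws for the velocities are contained in \eqref{w1}.

Our first theorem gives the global limit.

\head{Theorem 2.1}{\it Assume {\rm(A1)--(A4)}. Every sequence $\eps\to0$ has a subsequence along which the following statements hold.
\begin{enumerate}
\item[(a)] $(\phi_\eps,\psi_\eps)\to(\phi,\psi)$ in $C([0,T];H\times H_\Gamma)$, and $(\mu_\eps,w_\eps)\to(\mu,w)$ weakly in $L^2(0,T;V\times V_\Gamma)$. For every $t$, the functions $\phi(t)$ and $\psi(t)$ have bounded variation and values in $\{\pm1\}$. The limit satisfies \eqref{w1}.
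\item[(b)] $E_\eps(t)\to\mathcal E(t)\ge E_0(\phi(t),\psi(t))$ for every $t$, and
\[
\mathcal E(t)+\int_s^t\bigl(|\nabla\mu|_H^2+|\nabla_\Gamma w|_{H_\Gamma}^2\bigr)\le\mathcal E(s)\qquad\text{for }0\le s\le t\le T .
\]
\item[(c)] For a.a.\ $t$ there is a probability measure $\PP_t$, concentrated on the interface states of $(\phi(t),\psi(t))$ of mass $\mathcal E(t)$, with barycenter of the form $(\mu(t),w(t),\lambda_t,\lambda_{\Gamma,t},\TT_t,\TT_{\Gamma,t})$. The last four components are the weak star limits, in space and time, of $\lambda_\eps,\lambda_{\Gamma,\eps},\TT_\eps,\TT_{\Gamma,\eps}$. In particular, for a.a.\ $t$ and all tangential $\zeta$,
\begin{equation}\label{gt}
\int\nabla\zeta:d(\TT_t+\TT_{\Gamma,t})=\int_\Omega\phi\dv(\mu\zeta)\,dx+\int_\Gamma\psi\dv_\Gamma(w\zeta)\,d\Gamma .
\end{equation}
\item[(d)] $\frac\eps2|\nabla\phi_\eps|^2-\frac1\eps W(\phi_\eps)\to0$ in $L^1(Q)$, and $\frac\eps2|\nabla_\Gamma\psi_\eps|^2-\frac1\eps W_\Gamma(\psi_\eps)\to0$ in $L^1(\Sigma)$.
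\end{enumerate}}

The measures $\PP_t$ account for possible oscillations in time of hidden interfaces. The second theorem covers the case in which there are none. This is the counterpart of the hypothesis used in \cite{LS}.

\head{Theorem 2.2}{\it In the situation of Theorem~2.1, for a.a.\ $t$ such that $\mathcal E(t)=E_0(\phi(t),\psi(t))$, the barycenter of $\PP_t$ is itself an interface state, with $S=S(\phi(t),\psi(t))$, $\gamma=J_{\psi(t)}$ and $\theta=\theta_\Gamma=1$.}

\section{Uniform estimates}

In this section and the next, we consider functions $\phi,\mu,q,\psi,w,q_\Gamma$ at a fixed time. They have the spatial regularity listed above, solve \eqref{w2}--\eqref{w3}, and satisfy
\begin{equation}\label{bd}
E_\eps(\phi,\psi)\le M_0,\qquad|m_\Omega(\phi)|\le m_*,\qquad|m_\Gamma(\psi)|\le m_* .
\end{equation}
By \eqref{w1} and \eqref{en}, this is the case for our solutions at almost every time. The letters $c$ and $C$ denote positive constants independent of $\eps$.

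\subsection{Chemical potentials and normal derivative}

We begin with the classical compactness argument, in the form of \cite{Mod87}.

\head{Lemma 3.1}{\it Let $\eps\to0$ and let $(\phi_\eps,\psi_\eps)$ satisfy $(\phi_\eps)_{|_\Gamma}=\psi_\eps$ and $E_\eps(\phi_\eps,\psi_\eps)\le M_0$. Then a subsequence converges in $H\times H_\Gamma$ to a pair $(\phi,\psi)$ of $\{\pm1\}$-valued $BV$ functions. Any weak star limits $\lambda,\lambda_\Gamma$ of the energy measures along this subsequence satisfy
\begin{equation}\label{low}
\lambda\ge\sigma\HH^{d-1}\llcorner S(\phi,\psi),\qquad\lambda_\Gamma\ge\sigma_\Gamma\HH^{d-2}\llcorner J_\psi .
\end{equation}}

\head{Proof} Let $\Phi(r):=\int_{-1}^r\sqrt{2W}$ on $[-1,1]$, extended by constants. Then $|\nabla\Phi(\phi_\eps)|\le e$, while $\bigl||\phi_\eps|-1\bigr|_H^2\le C\eps$ by \eqref{pot}. Compactness in $BV$ gives the convergence of $\phi_\eps$. The same argument on $\Gamma$ gives the convergence of $\psi_\eps$ and the second inequality in \eqref{low}. For the first one, extend all $\Phi(\phi_\eps)$ to $\R^d$ by a fixed function in $W^{1,1}(\R^d\setminus\overline\Omega)$ with trace $\Phi(\psi)$. The jumps across $\Gamma$ tend to zero in $L^1(\Gamma)$. It remains to use the lower semicontinuity of the total variation and to restrict to $\overline\Omega$. \hfill$\Box$
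\medskip

The function $W(\phi)$ belongs to $W^{1,1}(\Omega)$, with gradient $q\nabla\phi$ and trace $W(\psi)$. This follows by Yosida approximation, because $\beta$ is multivalued at countably many points only and $\nabla\phi=0$ a.e.\ on their preimage. Hence \eqref{w2} gives $\dv\TT_\eps=\mu\nabla\phi$ in $\Omega$. For every $\zeta\in C^1(\overline\Omega;\R^d)$ we obtain
\begin{equation}\label{s1}
\int\nabla\zeta:d\TT_\eps=\int_\Omega\phi\dv(\mu\zeta)\,dx+\int_\Gamma\bigl((e-\mu\psi)\,\zeta\cdot\bnu-\eps\dn\phi\;\zeta\cdot\nabla\phi\bigr)d\Gamma .
\end{equation}
In the same way, \eqref{w3} gives, for tangential $\zeta$,
\begin{equation}\label{s2}
\int\nabla\zeta:d\TT_{\Gamma,\eps}=\int_\Gamma\psi\dv_\Gamma(w\zeta)\,d\Gamma+\int_\Gamma\eps\dn\phi\;\zeta\cdot\nabla_\Gamma\psi\,d\Gamma .
\end{equation}

\head{Lemma 3.2}{\it There exist $\eps_0,M_1>0$ such that, for $\eps\le\eps_0$,
\begin{equation}\label{M1}
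|\mu|_V+|w|_{V_\Gamma}+\eps|\dn\phi|_{H_\Gamma}^2\le M_1\bigl(1+|\nabla\mu|_H+|\nabla_\Gamma w|_{H_\Gamma}\bigr).
\end{equation}}

\head{Proof} For small $\eps$ there are fields $\zeta_1\in C_c^1(\Omega;\R^d)$ and $\zeta_2$ tangential, bounded in $C^1$ by a constant independent of $\eps,\phi,\psi$, such that
\[
\int_\Omega\phi\dv\zeta_1\,dx\ge1,\qquad\int_\Gamma\psi\dv_\Gamma\zeta_2\,d\Gamma\ge1 .
\]
Otherwise Lemma~3.1 would produce a $\{\pm1\}$-valued limit on $\Omega$ or on $\Gamma$ with zero distributional gradient. Such a limit is constant, which contradicts \eqref{bd}.

We insert $\zeta_1$ in \eqref{s1} and $\zeta_2$ in \eqref{s2}, and split $\mu$ and $w$ into their means and the rest. The Poincar\'e--Wirtinger inequalities yield
\begin{equation}\label{mean}
|\mu|_V\le C\bigl(1+|\nabla\mu|_H\bigr),\qquad|w|_{V_\Gamma}\le C\bigl(1+|\nabla_\Gamma w|_{H_\Gamma}+\eps^{1/2}|\dn\phi|_{H_\Gamma}\bigr).
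\end{equation}
As in \cite{CFW}, the normal derivative is left on the right-hand side for the moment. To bound it, we take in \eqref{s1} a smooth extension $\zeta$ of $\bnu$ and find
\[
\frac\eps2|\dn\phi|_{H_\Gamma}^2=\int_\Gamma\Bigl(\frac\eps2|\nabla_\Gamma\psi|^2+\frac{W(\psi)}\eps-\mu\psi\Bigr)d\Gamma+\int_\Omega\phi\dv(\mu\zeta)\,dx-\int\nabla\zeta:d\TT_\eps .
\]
Since $W\le CW_\Gamma$, the right-hand side is at most $C(1+|\mu|_V)$. Combining this with \eqref{mean} proves \eqref{M1}. \hfill$\Box$

\subsection{Estimates for the separated equations}

From here to the end of Section~4 we assume in addition that
\begin{equation}\label{Lam}
|\mu|_V+|w|_{V_\Gamma}\le\Lambda .
\end{equation}
Constants may now depend on $\Lambda$, and $\eps$ is small in dependence on $\Lambda$. By \eqref{M1} and \eqref{pot}, the trace of the bulk energy density satisfies
\begin{equation}\label{tre}
\int_\Gamma e\,d\Gamma\le C .
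\end{equation}

\head{Lemma 3.3}{\it We have $|\phi|<1+\eta_0$ in $\overline\Omega$.}

\head{Proof} Only the case of $W$ of type (I) needs a proof. Set $l:=1+\eta_0/2$ and
\[
R:=\eps^{-1}\Bigl(|\mu|-\frac{c_1\eta_0}{2\eps}\Bigr)_+\le C\eps|\mu|^3,
\]
and define $R_\Gamma$ in the same way from $w$. Let $z\ge0$ solve $-\Delta z+z=R$ in $\Omega$ and $\dn z-\Delta_\Gamma z+z=R_\Gamma$ on $\Gamma$. The $H^2$ estimate of \cite[Lemma~A.1]{MZ} and the $L^6$ bounds for $\mu$ and $w$ give $|z|_{L^\infty}\le C\eps$.

Put $y:=(\phi-l-z)_+$. On $\{y>0\}$ we have $q\ge c_1(\eta_0/2+z+y)$, and therefore
\[
-\Delta\phi\le R-c_1\eps^{-2}(z+y)\le-\Delta z-y .
\]
The corresponding inequality holds for the boundary operator $\dn-\Delta_\Gamma$ on $\Gamma\cap\{y>0\}$; this set is empty if $W_\Gamma$ is of type (II). Testing by $y$ and adding, we obtain $y=0$. The lower bound is symmetric. \hfill$\Box$
\medskip

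We can now treat both equations at once. Let $(N,u,v,k)$ be either
\[
(\Omega,\phi,\mu,d-1)\qquad\text{or}\qquad(\Gamma,\psi,w-\eps\dn\phi,d-2),
\]
so that $\dim N=k+1\le3$. We drop the subscript $\Gamma$ from $W,q,e,\sigma$, from the measures and from the differential operators. In both cases
\begin{equation}\label{AC}
-\eps\Delta u+\eps^{-1}q=v\quad\text{on }N,\qquad|v|_{L^2(N)}\le C .
\end{equation}
By Lemma~3.3, $W$ is $C^2$ on the range of $u$, and $q=W'(u)$ wherever $|u|\ne1$. The next estimate adapts an argument of \cite{Chen}.

\head{Lemma 3.4}{\it For all sufficiently small $\eta>0$,
\begin{equation}\label{tail}
\int_{\{|u|\ge1-\eta\}}e\le C(\eta+\eps^{1/2}).
\end{equation}
If $W$ is of type {\rm(II)}, the set $\{|u|<1\}$ has measure at most $C\eps$.}

\head{Proof} By (A2) there is $\eta_1\in(0,1/2]$ such that $W'(r)(r-\mathrm{sign}\,r)\ge cW(r)$ for all $r$ in the range of $u$ with $|r|\ge1-\eta_1$. In case (II) we may also assume $|W'(r)|\ge c$ for these $r$. For $\eta\le\eta_1$, let $h(r):=r-\mathrm{sign}\,r$ if $|r|\ge1-\eta$, and $h(r):=-\eta r/(1-\eta)$ otherwise. Testing \eqref{AC} by $h(u)$ gives
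\begin{equation}\label{test}
\int_N\bigl(\eps h'(u)|\nabla u|^2+\eps^{-1}W'(u)h(u)\bigr)=\int_Nv\,h(u)+\int_\Gamma\eps\dn\phi\,h(\psi)\,d\Gamma,
\end{equation}
where the last integral is present only if $N=\Omega$.

Since $|h(r)|\le\bigl||r|-1\bigr|$, the right-hand side is at most $C\eps^{1/2}$. The integrand on the left is at least $ce$ on $\{|u|\ge1-\eta\}$. On the complement it is at least $-C\eta e$, because $|h'|\le2\eta$ there, $W'h\ge0$ for $|r|\ge1-\eta_1$, and $|W'h|\le C\eta W$ for $|r|\le1-\eta_1$. This proves \eqref{tail}.

In case (II) we have $|h|\le\eta$ on $[-1,1]$, so the right-hand side of \eqref{test} is at most $C\eta$. Moreover, $W'h\ge c\eta$ for $1-\eta_1\le|r|\le1-\eta$. Dividing by $\eta$ and letting $\eta\to0$, we see that $\{1-\eta_1\le|u|<1\}$ has measure at most $C\eps$. The same bound for $\{|u|<1-\eta_1\}$ follows from \eqref{bd}. \hfill$\Box$

\head{Lemma 3.5}{\it Let $\ell:=\eps^{7/4}$ and $\Omega_\ell:=\{x\in\Omega:\mathrm{dist}(x,\Gamma)<\ell\}$. Then
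\begin{equation}\label{H2}
\eps^3\int_N|\nabla^2u|^2\le C,\qquad\int_{\Omega_\ell}|\nabla\phi|^2dx\le C\eps^{3/4}.
\end{equation}}

\head{Proof} In case (I) we have $|q|\le C$ and $q^2\le CW(u)$. In case (II), $\Delta u=0$ a.e.\ on $\{|u|=1\}$, so that $|q|\le C\,1_{\{|u|<1\}}+\eps|v|$. Using Lemma~3.4 and the $L^3$ bound for $\mu$, we obtain in both cases
\[
|\Delta u|_{L^2(N)}\le C\eps^{-3/2},\qquad|\Delta\phi|_{L^3(\Omega)}\le C\eps^{-5/3}.
\]
Hence $|\psi|_{H^2(\Gamma)}\le C\eps^{-3/2}$. Since $H^2(\Gamma)\subset W^{5/3,3}(\Gamma)$, the $L^2$ and $L^3$ estimates for the Dirichlet problem give
\[
|\phi|_{H^2(\Omega)}\le C\eps^{-3/2},\qquad|\phi|_{W^{2,3}(\Omega)}\le C\eps^{-5/3}.
\]
Finally, we integrate along the normals and use \eqref{tre} and H\"older's inequality:
\[
\int_{\Omega_\ell}|\nabla\phi|^2\le C\ell\int_\Gamma|\nabla\phi|^2+C\ell^2\int_{\Omega_\ell}|\nabla^2\phi|^2\le C\ell\eps^{-1}+C\ell^{7/3}\eps^{-10/3}.
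\]
Both terms on the right are of order $\eps^{3/4}$. \hfill$\Box$

\subsection{The discrepancy}

Let $D:=\frac\eps2|\nabla u|^2-\frac1\eps W(u)$. The following lemma plays the role of the discrepancy estimates in \cite{Chen,RSch}. Its proof is an integrated form of Modica's computation \cite{Mod85}. It does not differentiate $q$, and for this reason it covers the obstacle potential.

\head{Lemma 3.6}{\it We have $\int_ND_+\le C\eps^{1/16}$.}

\head{Proof} If $N=\Gamma$, let $\chi:=1$. If $N=\Omega$, let $\chi$ be a smooth function with values in $[0,1]$ that vanishes near $\Gamma$, equals $1$ outside $\Omega_\ell$ and satisfies $|\nabla\chi|\le C/\ell$. Put $a:=|\nabla u|$ and $g:=v/\eps$. By \eqref{bd}, \eqref{AC} and \eqref{H2},
\begin{equation}\label{err}
\eps^3\int_N\bigl(g^2+a^2+|\nabla\chi|^2a^2\bigr)\le C\eps^{1/4}.
\end{equation}
For $\delta>0$ set
\[
P:=\tfrac12a^2-\eps^{-2}W(u)-\delta,\qquad F:=P_+/a^2\in[0,\tfrac12],
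\]
with $F:=0$ on $\{P\le0\}$. Both $F$ and $F\nabla u$ are Lipschitz functions of $(\nabla u,W(u))$, so they belong to $H^1$. On $\{P>0\}$ we introduce
\[
\bn:=\nabla u/a,\qquad Z:=\nabla^2u\,\bn,\qquad Y:=Z-(\Delta u)\bn .
\]
Since $\nabla W(u)=q\nabla u$, equation \eqref{AC} gives on this set
\begin{equation}\label{alg}
\nabla P=a(Y-g\bn),\qquad a\nabla F=Y-g\bn-2FZ,\qquad a\dv\bn=-Y\cdot\bn .
\end{equation}

For $u\in H^2$ and every $H^1$ vector field $X$ on $N$ that vanishes near $\partial N$, one has by density
\[
\int_N\bigl(\nabla^2u:\nabla X-\Delta u\dv X\bigr)=-\int_N\mathrm{Ric}(\nabla u,X),
\]
where $\mathrm{Ric}$ is the Ricci tensor of $N$. Choose $X:=\chi^2F\nabla u$. The integrand on the left vanishes a.e.\ on $\{P\le0\}$, and on $\{P>0\}$ it equals
\[
\chi^2F\bigl(|\nabla^2u|^2-(\Delta u)^2\bigr)+a\nabla(\chi^2F)\cdot Y .
\]
Now $|\nabla^2u|\ge|Z|$ and $|Z|^2-(\Delta u)^2-2Z\cdot Y=-|Y|^2$. In view of \eqref{alg}, the integrand is therefore at least
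\[
\chi^2\bigl((1-F)|Y|^2-g\,\bn\cdot Y\bigr)+2\chi Fa\nabla\chi\cdot Y .
\]
As $1-F\ge1/2$, Young's inequality and \eqref{err} yield
\begin{equation}\label{Y}
\eps^3\int_{\{P>0\}}\chi^2|Y|^2\le C\eps^{1/4},
\end{equation}
with $C$ independent of $\delta$.

Next, $P_+\bn=aF\nabla u$ belongs to $W^{1,1}$, and \eqref{alg} shows that $|\dv(P_+\bn)|\le a(|Y|+|g|)\,1_{\{P>0\}}$. We integrate $\dv(\chi uP_+\bn)$ over $N$ and use that $u$ is bounded. By \eqref{err}, \eqref{Y} and the bound $\eps\int_Na^2\le C$,
\[
\eps^2\int_N\chi P_+a\le C\eps^2\int_{\{P>0\}}a\bigl(\chi|Y|+|g|+|\nabla\chi|a\bigr)\le C\eps^{1/8}.
\]
Letting $\delta\to0$ gives $\int_N\chi D_+\,\eps a\le C\eps^{1/8}$. On $\{D>0\}\cap\{|u|\le1-\eta\}$ we have $\eps a\ge\sqrt{2W(u)}\ge c\eta$. We estimate $D_+$ on $\{|u|\ge1-\eta\}$ by \eqref{tail}, and on $\Omega_\ell$ by \eqref{H2}. This leads to
\[
\int_ND_+\le C\bigl(\eta^{-1}\eps^{1/8}+\eta+\eps^{1/2}\bigr),
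\]
and we choose $\eta:=\eps^{1/16}$. \hfill$\Box$

\section{Structure of the limit measures}

The aim of this section is the following result at a fixed time.

\head{Proposition 4.1}{\it Let $\eps\to0$ along a sequence, and let \eqref{w2}, \eqref{w3}, \eqref{bd} and \eqref{Lam} hold. Suppose that $(\phi_\eps,\psi_\eps)\to(\phi,\psi)$ in $H\times H_\Gamma$, that $(\mu_\eps,w_\eps)\to(\mu,w)$ weakly in $V\times V_\Gamma$, and that $\lambda_\eps,\lambda_{\Gamma,\eps},\TT_\eps,\TT_{\Gamma,\eps}$ converge weakly star. Then the limit sextuplet is an interface state of $(\phi,\psi)$, and
\begin{equation}\label{fb}
\int|\mathbf f|^2d\lambda_\Gamma\le2M_1(1+\Lambda).
\end{equation}
Moreover, both discrepancies tend to zero in $L^1$.}
\medskip

The overall plan is that of \cite{HT}. We move the chemical potential into the stress tensor, as is done in the monotonicity formulas of \cite{Sch,RT}. For integrality we adapt Allard's projection argument \cite{All}. Apart from the Besicovitch covering and differentiation theorems \cite{Mat}, we use two known results.
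\begin{itemize}
\item[(P)] \emph{Preiss's theorem} \cite{Pre}. A Radon measure $\lambda$ on $\R^d$ is $k$-rectifiable if the limit of $r^{-k}\lambda(B_r(x))$ as $r\to0$ exists and lies in $(0,\infty)$ for $\lambda$-a.e.\ $x$. For $k=0$ this just says that $\lambda$ is atomic.
\item[(C)] \emph{Allard's strong constancy lemma} \cite[Section~1]{All}. Let $B\subset\R^k$ be a ball, and let $\Theta_i\ge0$ be bounded in $L^1(B)$ and converge to a constant $\Theta$ in the sense of distributions. Suppose that $|\int\Theta_i\dv\zeta|\le\delta_i|\zeta|_{C^1}$ for all $\zeta\in C_c^1(B;\R^k)$, where $\delta_i\to0$. Then $\Theta_i\to\Theta$ in $L^1_{loc}(B)$.
\end{itemize}

We keep the common notation of Section~3.2 and regard all measures as measures on $\R^d$. Let $\Pi$ be the projection onto the tangent space of $N$. Set $\mathbb S_\eps:=-\mu\phi I\,dx$ if $N=\Omega$, and $\mathbb S_\eps:=-w\psi\Pi_\Gamma\,d\Gamma$ if $N=\Gamma$. Correspondingly, let $s_\eps:=|\mu\phi|\,dx$ or $s_\eps:=|w\psi|\,d\Gamma$. By Lemma~3.3 and the $L^6$ bounds for $\mu$ and $w$,
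\begin{equation}\label{sm}
s_\eps(B_r(x))\le Cr^{k+1/2}\qquad\text{for all }x\in\R^d,\ r\le1 .
\end{equation}
Furthermore,
\begin{equation}\label{dv}
\dv(\TT_\eps+\mathbb S_\eps)=\mathbf b_\eps\quad\text{in }\R^d,\qquad|\mathbf b_\eps|(\R^d)\le C .
\end{equation}
For $N=\Omega$, this follows from \eqref{s1} and \eqref{tre}, and $\mathbf b_\eps$ includes a measure on $\Gamma$. For $N=\Gamma$ and tangential test fields, it follows from \eqref{s2} and \eqref{M1}. The normal part of a test field contributes only $(\zeta\cdot\bnu)\nabla_\Gamma\bnu:(\TT_\eps+\mathbb S_\eps)$, which is controlled by $|\zeta|_{L^\infty}$ as well. We also note that
\[
\TT_\eps\le I\lambda_\eps,\qquad|\TT_\eps|\le C\lambda_\eps,\qquad\tr\TT_\eps=k\lambda_\eps-D .
\]

By \eqref{dv} and Lemmas~3.5 and 3.6, the measures
\[
\rho_\eps:=|\mathbf b_\eps|+\bigl(\eps^{-1/16}D_++\eps^3|\nabla^2u|^2\bigr)\HH^{k+1}\llcorner N
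\]
have bounded mass. Passing to a subsequence, we denote the weak star limits of $\lambda_\eps,\TT_\eps,\mathbb S_\eps,s_\eps,\mathbf b_\eps,\rho_\eps$ by the same letters without index. We may also assume that, for each $j\in\mathbb N$, the restrictions of $\lambda_\eps$ to $\{|u|\ge1-1/j\}$ converge to a measure $\tau_j$. By \eqref{tail}, $\tau_j(\R^d)\le C/j$.

\head{Lemma 4.1}{\it The measure $\lambda$ is $k$-rectifiable, $\TT=\Pi_L\lambda$ where $L=L(x)$ is its approximate tangent space, and $\int_N|D|\to0$.}

\head{Proof} Fix $x$ and put $m(r):=(\lambda_\eps+s_\eps)(B_r(x))$. We test \eqref{dv} by $y\mapsto(y-x)\,\omega(|y-x|)$, where $\omega$ is nonincreasing and approximates $1_{[0,r]}$. The properties of $\TT_\eps$ listed above and \eqref{sm} give, in the sense of distributions on $(0,1)$,
\begin{equation}\label{mon}
rm'(r)\ge km(r)-\int_{N\cap B_r(x)}D_+-r|\mathbf b_\eps|(B_r(x))-Cr^{k+1/2}.
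\end{equation}
The limit measures satisfy the same inequality without the term $D_+$.

We first show that $\lambda$ has positive lower density. Given $K\ge1$ and a small $\eta>0$, let $G_\eps$ be the set of $x\in N$ such that
\[
|u(x)|<1-\eta\qquad\text{and}\qquad\rho_\eps(B_r(x))\le K\lambda_\eps(B_r(x))\ \text{ for all }r>0 .
\]
The Besicovitch covering theorem and \eqref{tail} show that
\begin{equation}\label{good}
\lambda_\eps(N\setminus G_\eps)\le C\bigl(K^{-1}+\eta+\eps^{1/2}\bigr).
\end{equation}
Let $x\in G_\eps$. The rescaled embedding $H^2\subset L^\infty$ on $N\cap B_\eps(x)$ bounds the squared oscillation of $u$ on this set by $C\eps^{-k}(\lambda_\eps+\rho_\eps)(B_\eps(x))$. By \eqref{pot}, the mean of $(|u|-1)^2$ over the same set is at most $C\eps^{-k}\lambda_\eps(B_\eps(x))$. Hence
\[
\eta^2\le CK\eps^{-k}\lambda_\eps(B_\eps(x)).
\]
With $\alpha:=K\eps^{1/16}$, inequality \eqref{mon} implies
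\[
\bigl(\exp(Kr)\,r^{\alpha-k}m(r)\bigr)'\ge-C\exp(K)\,r^{-1/2}.
\]
We integrate from $\eps$ to $r$ and use \eqref{sm} and the fact that $\eps^\alpha\to1$. We obtain $c_*,r_*>0$, depending on $K$ and $\eta$ but not on $\eps$ or $x$, such that $\lambda_\eps(B_r(x))\ge c_*r^k$ for $\eps\le r\le r_*$ and small $\eps$.

Consequently, every limit of points $x_\eps\in G_\eps$ lies in the closed set
\[
A:=\bigl\{x:\lambda(\overline B_r(x))\ge c_*r^k\text{ for all }r\le r_*\bigr\}.
\]
An open set that is relatively compact in $\R^d\setminus A$ therefore misses $G_\eps$ for small $\eps$. By \eqref{good}, $\lambda(\R^d\setminus A)\le C(K^{-1}+\eta)$. Since $K$ and $\eta$ are arbitrary, the lower $k$-density of $\lambda$ is positive $\lambda$-a.e.

For $\lambda$-a.e.\ $x$ there is $K$ such that $\rho(B_r(x))\le K\lambda(B_r(x))$ for all $r$. The limit form of \eqref{mon} then says that $\exp(Kr)r^{-k}m(r)+C\exp(K)r^{1/2}$ is nondecreasing. Thus the $k$-density exists and is finite, and (P) shows that $\lambda$ is rectifiable.

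Write $\TT=\mathbb A\lambda$. Then $\mathbb A$ is symmetric, $\mathbb A\le I$, and $\tr\mathbb A\ge k$ by Lemma~3.6. Let $x$ be as in the previous paragraph, and assume that it is a Lebesgue point of $\mathbb A$ at which the tangent space $L$ exists. We blow up the identity $\dv(\TT+\mathbb S)=\mathbf b$ at $x$. Since $r^{-k}s(B_r(x))$ and $r^{1-k}|\mathbf b|(B_r(x))$ tend to zero, the measure $\mathbb A(x)\HH^k\llcorner L$ is divergence free. This forces $\mathbb A(x)=0$ on $L^\perp$. Together with $\mathbb A\le I$ and $\tr\mathbb A\ge k$, it gives $\mathbb A(x)=\Pi_L$.

In particular, $D=k\lambda_\eps-\tr\TT_\eps$ tends to zero weakly star. As $\int_ND_+\to0$, we conclude that $\int_N|D|\to0$. \hfill$\Box$

\head{Lemma 4.2}{\it The density of $\lambda$ with respect to $\HH^k$ is an integer multiple of $\sigma$, $\lambda$-a.e.}

\head{Proof} Let $x$ be a point with the properties used at the end of the previous proof, and let $\Theta$ be the density at $x$. We also require that the derivatives $t_j:=\frac{d\tau_j}{d\lambda}(x)$ exist and that $\liminf_jt_j=0$. By Fatou's lemma, all this holds $\lambda$-a.e. We fix $j$; the constants below may depend on $x$ but not on $j$.

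Take $x$ as the origin and write points as $(y,z)\in L\times L^\perp$. If $x\in\Gamma$, then $L$ is tangent to $\Gamma$, because $\lambda$ is supported in $\overline N$. For small $r$ and $|y|<r$, the fiber
\[
\mathcal C_y:=\{(y,z)\in\overline N:|z|\le2r\}
\]
is therefore an arc of bounded curvature and of length at least $r$. Its endpoints satisfy $|z|=2r$, with one exception: if $N=\Omega$ and $x\in\Gamma$, then one endpoint lies on $\Gamma$. The coarea factor of the projection of $N$ onto $L$ is $1+O(r)$.

We let $r\to0$ and choose $\eps=\eps(r)\ll r$ so small that the rescaled measures $\lambda_\eps$ converge to $\Theta\HH^k\llcorner L$ and that, with $B:=B_{3r}(0)$,
\begin{gather}
\lambda_\eps\bigl(B\cap\{|z|\ge r/2\}\bigr)+(k\lambda_\eps-\Pi_L:\TT_\eps)(B)=o(r^k),\label{i1}\\
\int_N|D|+\int_\Gamma(|\psi|-1)^2d\Gamma=o(r^k),\qquad\rho_\eps(B)\le Cr^k,\label{i2}\\
\lambda_\eps\bigl(B\cap\{|u|\ge1-1/j\}\bigr)\le(Ct_j+o(1))\,r^k.\label{i3}
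\end{gather}
This is possible by Lemma~4.1 and the choice of $x$. The matrix measure $\Pi_L\lambda_\eps-\Pi_L\TT_\eps\Pi_L$ is nonnegative and has trace $k\lambda_\eps-\Pi_L:\TT_\eps$. So \eqref{i1} bounds its total variation on $B$, as well as $\int_{N\cap B}\eps|\Pi_L\nabla u|^2$, by $o(r^k)$.

Let $\omega(z)$ be a cut-off function with $\omega=1$ for $|z|\le r$, $\omega=0$ for $|z|\ge2r$ and $|\nabla\omega|\le C/r$. Let $\Theta_r(y)$ be the density of the projection of $\omega\lambda_\eps$ onto $L$. We test \eqref{dv} by $\omega(z)\zeta(y)$, where $\zeta$ has values in $L$ and support in $\{|y|<r\}$. By \eqref{sm}, \eqref{i1} and \eqref{i2},
\[
\Bigl|\int_L\Theta_r\dv\zeta\,dy\Bigr|\le o(r^k)\bigl(|\nabla\zeta|_{L^\infty}+r^{-1}|\zeta|_{L^\infty}\bigr).
\]
By (C), the functions $\Theta_r(r\,\cdot)$ converge to $\Theta$ in $L^1_{loc}$ of the unit ball. If $k=0$, there is only one fiber and this step is not needed.

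By Chebyshev's inequality we can now select, for each $r$, a fiber $\mathcal C_y$ with $|y|<r/2$ such that $\Theta_r(y)\to\Theta$ and the analogues of \eqref{i1}--\eqref{i3} hold on $\mathcal C_y$, without the factor $r^k$. If the fiber ends on $\Gamma$, we can also arrange that $|\psi|\to1$ at that endpoint.

Let $U$ be the restriction of $u$ to this fiber, parametrized by arclength divided by $\eps$. The derivative of $u$ across the fiber is controlled by $|\Pi_L\nabla u|$. Hence, on an interval whose length tends to infinity,
\begin{gather*}
\int\bigl(\tfrac12U'^2+W(U)\bigr)\to\Theta,\qquad\int\bigl|\tfrac12U'^2-W(U)\bigr|\to0,\qquad\int U''^2\le C,\\
\int_{\{|U|\ge1-1/j\}}\bigl(\tfrac12U'^2+W(U)\bigr)\le Ct_j+o(1).
\end{gather*}
Thus $U'$ is bounded in $H^1$, and $\frac12U'^2-W(U)$ is uniformly H\"older continuous. It follows that this function tends to zero uniformly, so that $U'\ne0$ on $\{|U|\le1-1/j\}$. Moreover, $|U|\to1$ at both endpoints. At an endpoint with $|z|=2r$ this follows from the first term in \eqref{i1}.

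Therefore $\{|U|<1-1/j\}$ consists of finitely many intervals, on each of which $U$ runs monotonically through $(-1+1/j,1-1/j)$. Since
\[
0\le\tfrac12U'^2+W(U)-\sqrt{2W(U)}\,|U'|\le\bigl|\tfrac12U'^2-W(U)\bigr|,
\]
the energy of this set is, up to $o(1)$, an integer multiple of $\sigma_j:=\int_{-1+1/j}^{1-1/j}\sqrt{2W}$. We conclude that $\mathrm{dist}(\Theta,\sigma_j\mathbb Z)\le Ct_j$. It remains to let $j\to\infty$ along a sequence with $t_j\to0$. \hfill$\Box$

\head{Proof of Proposition 4.1} Lemmas~4.1 and 4.2, applied to $N=\Omega$ and to $N=\Gamma$, together with \eqref{low}, give property (i) of Definition~2.1. They also give the convergence of the discrepancies, along the whole sequence because the subsequence was arbitrary. For continuous $\zeta$, estimate \eqref{M1} yields
\[
\Bigl|\int_\Gamma\eps\dn\phi_\eps\;\zeta\cdot\nabla_\Gamma\psi_\eps\,d\Gamma\Bigr|^2\le2M_1(1+\Lambda)\int|\zeta|^2d\lambda_{\Gamma,\eps}.
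\]
Hence a subsequence of $-\eps\dn\phi_\eps\nabla_\Gamma\psi_\eps\,d\Gamma$ converges weakly star to $\mathbf f\lambda_\Gamma$, with $\mathbf f$ satisfying \eqref{fb}. Passing to the limit in \eqref{s1} and \eqref{s2} for tangential $\zeta$, we obtain \eqref{gt1} and \eqref{gt2}. \hfill$\Box$

\section{Limiting procedure}

\head{Proof of Theorem 2.1} Put $\Lambda_\eps(t):=|\mu_\eps(t)|_V+|w_\eps(t)|_{V_\Gamma}$. By \eqref{en} and Lemma~3.2, $\Lambda_\eps$ is bounded in $L^2(0,T)$. By \eqref{w1}, the pair $(\phi_\eps,\psi_\eps)$ is bounded in $H^1(0,T;V^*\times V_\Gamma^*)$, and it is also bounded in $L^\infty(0,T;H\times H_\Gamma)$. Along a subsequence, it therefore converges in $C([0,T];V^*\times V_\Gamma^*)$, while $(\mu_\eps,w_\eps)$ converges weakly in $L^2(0,T;V\times V_\Gamma)$.

If $t_\eps\to t$, Lemma~3.1 shows that $(\phi_\eps,\psi_\eps)(t_\eps)\to(\phi,\psi)(t)$ in $H\times H_\Gamma$. The limit is bounded in $BV$ and weakly continuous, hence continuous in $H\times H_\Gamma$. So the convergence is uniform in this space. Since \eqref{w1} is linear, (a) follows.

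The functions $E_\eps(\cdot)$ are nonincreasing and bounded. By Helly's theorem we may assume that they converge at every $t$. Then (b) follows from \eqref{low}, \eqref{en} and weak lower semicontinuity.

To prove (c), let $\mathcal M$ be the set of quadruplets of scalar and matrix measures on $\overline\Omega$ whose total variation is bounded by a sufficiently large constant. It is compact and metrizable in the weak star topology. Consider the maps
\[
t\mapsto(\mu_\eps,w_\eps,\lambda_\eps,\lambda_{\Gamma,\eps},\TT_\eps,\TT_{\Gamma,\eps},\Lambda_\eps)(t)\in H\times H_\Gamma\times\mathcal M\times[0,\infty).
\]
They form a tight sequence, since $\Lambda_\eps$ is bounded in $L^2(0,T)$ and $V\times V_\Gamma$ is compactly embedded in $H\times H_\Gamma$. By the fundamental theorem on Young measures in Polish spaces \cite{Bal}, a subsequence generates a family of probability measures $\widetilde\PP_t$. For a.a.\ $t$, the measure $\widetilde\PP_t$ is concentrated on the cluster points of the sequence at time $t$, and its last coordinate is square integrable. By uniform integrability, the weak limits of all components are the barycenters.

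Fix such a $t$ at which \eqref{w2}--\eqref{w3} hold for every $\eps$ in the sequence. Along a subsequence converging to a given cluster point, $\Lambda_\eps(t)$ is bounded, so Proposition~4.1 applies. Hence the first six components of the cluster point form an interface state of $(\phi(t),\psi(t))$. Its mass is $\mathcal E(t)$, because $\overline\Omega$ is compact. We define $\PP_t$ as the marginal of $\widetilde\PP_t$ on these components. Adding \eqref{gt1} and \eqref{gt2} and integrating with respect to $\PP_t$ gives \eqref{gt}.

Finally, fix $\Lambda$. The $L^1$ norms of the discrepancies tend to zero uniformly over the times at which $\Lambda_\eps(t)\le\Lambda$ and \eqref{w2}--\eqref{w3} hold. Otherwise we could extract a sequence contradicting Proposition~4.1. The remaining times form a set of measure at most $C\Lambda^{-2}$, on which these norms are bounded by $M_0$. Letting $\Lambda\to\infty$ proves (d). \hfill$\Box$

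\head{Proof of Theorem 2.2} Let $t$ be a time as in the proof of (c), with $\mathcal E(t)=E_0(\phi(t),\psi(t))$. By Definition~2.1(i), every interface state of this mass has $S=S(\phi(t),\psi(t))$, $\gamma=J_{\psi(t)}$ and $\theta=\theta_\Gamma=1$. Thus its last four components are $\lambda_t,\lambda_{\Gamma,t},\TT_t,\TT_{\Gamma,t}$. We integrate \eqref{gt1} with respect to $\widetilde\PP_t$ and use \eqref{fb}. For all tangential $\zeta$ this gives
\[
\Bigl|\int\nabla\zeta:d\TT_t-\int_\Omega\phi(t)\dv(\mu(t)\zeta)\,dx\Bigr|\le C(t)\,|\zeta|_{L^2(\lambda_{\Gamma,t})},
\]
with $C(t)<\infty$. The Riesz representation theorem provides $\mathbf f$ satisfying \eqref{gt1}, and \eqref{gt2} then follows from \eqref{gt}. \hfill$\Box$

\end{document}
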